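\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\title{\normalsize\textbf{A SHORT PROOF OF THE SHARP NODAL BOUND\\ FOR NEUMANN LAPLACE EIGENFUNCTIONS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that, in a bounded $\mathcal C^{1,1}$ domain, a Neumann eigenfunction with eigenvalue $\lambda$ satisfies $\Hm^{n-1}(\{u_\lambda=0\})\le C\sqrt\lambda$. The nodal measure in a ball near the boundary is bounded by a boundary integral of the drop of the frequency function between two scales, and these drops telescope. The proof needs no induction on cubes and no separate argument for small doubling index.
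\end{abstract}

\section{Introduction}

Yau's conjecture \cite{Yau} predicts that a solution of $\Delta u_\lambda+\lambda u_\lambda=0$ on a closed $n$-dimensional Riemannian manifold satisfies
\[
c\sqrt\lambda\le \Hm^{n-1}(\{u_\lambda=0\})\le C\sqrt\lambda .
\]
Donnelly and Fefferman established both bounds in the real analytic setting, without boundary \cite{DF88} and with boundary \cite{DF90}. For smooth metrics, Logunov proved the lower bound \cite{LogLower} and an upper bound polynomial in $\lambda$ \cite{LogUpper}, while a recent preprint \cite{OAI} gives counterexamples to the sharp upper bound. In a Euclidean domain the equation is analytic, so the difficulty lies at the boundary. For the Dirichlet condition it was overcome by Logunov, Malinnikova, Nadirashvili and Nazarov \cite{LMNN} in $\mathcal C^1$ domains, and by Zhu and Zhuge \cite{ZZ} in quasiconvex domains.

This paper concerns the Neumann problem in a bounded domain $\Omega\subset\R^n$,
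\begin{equation}\label{eq:neumann}
\begin{cases}
\Delta u+\lambda u=0 & \text{in }\Omega,\\
\partial_\nu u=0 & \text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\nu$ is the outer unit normal. Solutions are real valued and are understood weakly: $u\in H^1(\Omega)$, and $\int_\Omega(\nabla u\cdot\nabla\phi-\lambda u\phi)=0$ for all $\phi\in H^1(\Omega)$. We give a new proof of the following theorem.

\begin{theorem}\label{thm:main}
For every bounded $\mathcal C^{1,1}$ domain $\Omega\subset\R^n$ there is a constant $C=C(\Omega)$ such that the zero set $Z_{u_\lambda}\subset\Omega$ of any nonzero solution $u_\lambda$ of \eqref{eq:neumann} satisfies
\[
\Hm^{n-1}(Z_{u_\lambda})\le C\sqrt\lambda .
\]
\end{theorem}

Theorem \ref{thm:main} is due to Fazliani \cite{Faz}. Chen and Yang \cite{CY} gave another proof, and Liu, Tian and Yang \cite{LTY} recently treated the Robin problem. All three papers follow the scheme of \cite{LMNN}. A boundary cube is subdivided, a version of Logunov's hyperplane lemma \cite{LogUpper} produces a subcube with half the doubling index, and the subdivision is iterated. That lemma applies only to large indices, so a second argument is required. For this, \cite{Faz} invokes Logunov's polynomial nodal bound, \cite{CY} approximates by a mixed boundary value problem in a cylinder, and \cite{LTY} uses compactness and barriers.

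We replace the two cases and the iteration by one inequality. Let $h$ be the harmonic extension of $u_\lambda$ and let $N(y,r)$ be its frequency, which is nondecreasing in $r$. For a ball $W$ whose radius and distance to the boundary are comparable to $r$, we show that
\[
\Hm^n(Z_h\cap W)\le C\int\big[N(y,Kr)-N(y,r/K)\big]\,d\sigma(y),
\]
where $K$ is a constant and the integral is over the part of the boundary near $W$. The reason is that a zero in $W$ makes the frequency at scale $Kr$ at least $1/2$, and then the frequency is halved around the point where $|h|$ is largest on a boundary patch. When we sum over all balls and scales, the right side telescopes.

The use of Cauchy uniqueness to lower the frequency is the idea of the hyperplane lemma. A boundary maximum point is used in \cite{LMNN,CY} to find a ball free of zeros when the index is bounded; here it serves for all frequencies at once. Summing frequency drops over scales is familiar from the study of critical sets \cite{CNV}. Besides standard elliptic estimates, we quote three classical results: Whitney's extension theorem, the Garofalo--Lin monotonicity formula, and the interior nodal estimate for harmonic functions.

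Section 2 reflects the eigenfunction across the boundary, and Section 3 records the properties of the frequency. The inequality above and the bound $N\le C\sqrt\lambda$ are proved in Section 4, and the summation is carried out in Section 5. Constants $C,c>0$ depend only on $\Omega$ and may change from line to line.

\section{Harmonic Extension and Reflection}

\subsection*{The Harmonic Extension}
If $\lambda=0$, then $u=u_\lambda$ is a nonzero constant and there is nothing to prove. We therefore assume $\lambda>0$. Since the spectrum is discrete, $\lambda\ge c$. Put
\[
D=\Omega\times\R\subset\R^{n+1},\qquad h(x,t)=u(x)e^{\sqrt\lambda t},\qquad Z_h=Z_u\times\R .
\]
Then $h$ is harmonic in $D$ and satisfies the Neumann condition, that is,
\begin{equation}\label{eq:weak}
\int_D\nabla h\cdot\nabla\psi=0\qquad\text{for all }\psi\in C_c^\infty(\R^{n+1}).
\end{equation}
We write $\sigma$ for surface measure on $\partial D$.

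\subsection*{The Reflection}
Reflection is a known tool for nodal problems \cite{BL}. For $\mathcal C^{1,1}$ boundaries, it is built in \cite{Faz} from a mollified normal field, following an idea of Zhao (see also \cite{KZ}). Whitney's theorem gives a shorter construction.

\begin{lemma}\label{lem:reflect}
\textnormal{\textbf{(Reflection)}} There are a neighborhood $U$ of $\bar\Omega$ and a symmetric, uniformly elliptic, Lipschitz matrix $A$ on $U\times\R$, both depending only on $\Omega$, with the following properties. The matrix $A$ is independent of $t$ and equals $I$ on $\bar D$. The function $u$ extends to $U$ with no new values, and $h=ue^{\sqrt\lambda t}$ is then a weak solution of $\Div(A\nabla h)=0$ in $U\times\R$.
\end{lemma}

\begin{proof}
Whitney's theorem \cite[Chapter VI, Theorem 4]{Stein} states that if a map $f$ and a Lipschitz matrix field $L$ on a compact set satisfy $|f(x')-f(x)-L(x)(x'-x)|\le C|x'-x|^2$, then there is a $\mathcal C^{1,1}$ map on $\R^n$ with value $f$ and differential $L$ on that set. On $\partial\Omega$, the normal $\nu$ is Lipschitz and $|\nu(x)\cdot(x'-x)|\le C|x'-x|^2$. Hence there is a $\mathcal C^{1,1}$ map $\Phi:\R^n\to\R^n$ with
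\[
\Phi(x)=x,\qquad \Phi'(x)=I-2\nu(x)\nu(x)^T\qquad(x\in\partial\Omega).
\]
This map is injective on the compact set $\partial\Omega$ and has invertible differential there, so it is a diffeomorphism on a thin neighborhood $V$ of $\partial\Omega$. Since $\Phi(x+s\nu(x))=x-s\nu(x)+O(s^2)$, it exchanges the two sides of $\partial\Omega$ if $V$ is thin enough.

Let $U=\Omega\cup V$. On $\bar\Omega$ put $J=1$ and $A_0=I$, and on $V\setminus\bar\Omega$ put
\[
u=u\circ\Phi,\qquad J=|\det \Phi'|,\qquad A_0=J\,(\Phi')^{-1}(\Phi')^{-T}.
\]
On $\partial\Omega$ the map $\Phi$ is the identity and $\Phi'$ is orthogonal. Thus $u\in H^1_{\rm loc}(U)$, and $J$ and $A_0$ are Lipschitz. For $\psi\in C_c^\infty(V)$ and $\phi=\psi\circ\Phi^{-1}$, a change of variables gives
\[
\int_{V\setminus\bar\Omega}(A_0\nabla u\cdot\nabla\psi-\lambda Ju\psi)=\int_{\Omega}(\nabla u\cdot\nabla\phi-\lambda u\phi)=0 .
\]
The integral of the same expression over $\Omega$ also vanishes, by \eqref{eq:neumann}. So $\Div(A_0\nabla u)+\lambda Ju=0$ in $U$, and we take $A=\operatorname{diag}(A_0,J)$.
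\end{proof}

From now on $h$ denotes the extended function. We fix $r_0\in(0,1]$ so small that $B(y,2r_0)\subset U\times\R$ for all $y\in\bar D$, and that for every $q\in\partial D$:
\begin{itemize}
\item the balls $B(q+r_0\nu(q),r_0)$ and $B(q-r_0\nu(q),r_0)$ lie outside and inside $D$, respectively;
\item $cr^n\le\sigma(\partial D\cap B(q,r))\le Cr^n$ for $0<r\le r_0$.
\end{itemize}

\section{Frequency Function and Growth Estimates}

In this section $A$ is either the matrix of Lemma \ref{lem:reflect} or the identity, and $v\not\equiv0$ solves $\Div(A\nabla v)=0$ in a ball $B(y,R)$, where $R\le r_0$ and $A(y)=I$. In particular we may take $v=h$ and any $y\in\bar D$. Write
\[
M_v(y,r)=\sup_{B(y,r)}|v|.
\]
By interior regularity \cite[Chapter 8]{GT}, $v$ is $\mathcal C^1$, and for $2r<R$,
\begin{equation}\label{eq:elliptic}
\sup_{B(y,r)}\big(|v|+r|\nabla v|\big)\le C\Big(r^{-n-1}\int_{B(y,2r)}v^2\Big)^{1/2}.
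\end{equation}
With $\alpha(z)=A(z)(z-y)\cdot(z-y)/|z-y|^2$, set
\[
H(r)=r^{-n}\int_{\partial B(y,r)}\alpha v^2,\qquad E(r)=r^{-n}\int_{B(y,r)}A\nabla v\cdot\nabla v .
\]
The following is the monotonicity formula of Garofalo and Lin \cite{GL}, in the form given in \cite[Section 2]{LM}.

\begin{prop}\label{prop:GL}
There is $\kappa\ge0$, depending only on $n$ and on the ellipticity and Lipschitz constants of $A$, such that on $(0,R)$ we have $H>0$ and $|H'-2E|\le\kappa H$, and the function $e^{\kappa r}rE(r)/H(r)$ is nondecreasing.
\end{prop}

\begin{definition}
The frequency of $v$ is $N_v(y,r)=e^{\kappa r}rE(r)/H(r)$. We omit the subscript from $M_v$ and $N_v$ when $v=h$.
\end{definition}

Thus $N(y,r)$ is nonnegative, nondecreasing in $r$, and continuous in $y\in\bar D$. We decrease $r_0$ so that $e^{\kappa r_0}\le2$, and we put $r_1=r_0/20$. The next two statements are standard consequences of Proposition \ref{prop:GL}.

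\begin{lemma}\label{lem:growth}
If $0<2\rho\le r<R/2$, then
\begin{equation}\label{eq:growth}
\frac12N_v(y,2\rho)\log\frac r{2\rho}-C\le\log\frac{M_v(y,r)}{M_v(y,\rho)}\le N_v(y,2r)\log\frac{2r}\rho+C .
\end{equation}
\end{lemma}

\begin{proof}
Proposition \ref{prop:GL} gives
\[
N_v(y,s)/s-\kappa\le(\log H)'(s)\le 2N_v(y,s)/s+\kappa .
\]
In particular $H(s)\le 2H(s')$ for $s\le s'$, so \eqref{eq:elliptic} yields $cH(s)\le M_v(y,s)^2\le CH(2s)$. Now integrate the lower bound for $(\log H)'$ over $[2\rho,r]$ and the upper bound over $[\rho,2r]$, using the monotonicity of $N_v$.
\end{proof}

\begin{corollary}\label{cor:three}
\textnormal{\textbf{(Three balls)}} There is $\theta=\theta(\Omega)\in(0,1)$ such that if $r\le r_1$, $\Div(A\nabla v)=0$ in $B(y,20r)$, $|w-y|\le r$ and $A(w)=I$, then
\[
M_v(y,r)\le C\,M_v(w,r/100)^{\theta}\,M_v(y,9r)^{1-\theta}.
\]
\end{corollary}

\begin{proof}
We may assume that $v\not\equiv 0$ in $B(y,r)$. The two halves of \eqref{eq:growth}, with center $w$, give
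\[
\log\frac{M_v(w,2r)}{M_v(w,r/100)}\le CN_v(w,4r)+C\le C\log\frac{M_v(w,8r)}{M_v(w,2r)}+C .
\]
Solve for $M_v(w,2r)$, and use $B(y,r)\subset B(w,2r)$ and $B(w,8r)\subset B(y,9r)$.
\end{proof}

\section{Two Main Lemmas}

The first lemma bounds the nodal measure near the boundary by a drop in frequency.

\begin{lemma}\label{lem:drop}
\textnormal{\textbf{(Frequency drop)}} There is an integer $j=j(\Omega)\ge7$ such that the following holds with $K=2^j$. If $z\in D$, $r\le\dist(z,\partial D)\le2r$ and $Kr\le r_1$, then
\[
\Hm^n\big(Z_h\cap B(z,r/10)\big)\le C\int_{\partial D\cap B(z,4r)}\big[N(y,Kr)-N(y,r/K)\big]\,d\sigma(y).
\]
\end{lemma}

The proof uses two propositions. The first is the interior estimate of Donnelly and Fefferman \cite{DF88}. It is stated in \cite[Section 3]{LMNN} with the ratio of the $L^2$ norms on $B(z,8s)$ and $B(z,4s)$, and the form below follows by the mean value inequality.

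\begin{prop}\label{prop:DF}
If $v\not\equiv0$ is harmonic in a neighborhood of $\bar B(z,8s)\subset\R^{n+1}$, then
\[
\Hm^n\big(\{v=0\}\cap B(z,s)\big)\le C(n)\,s^n\Big(1+\log\frac{M_v(z,8s)}{M_v(z,s)}\Big).
\]
\end{prop}

The second is a form of quantitative Cauchy uniqueness. We prove it by the standard device of correcting the extension by zero to a solution; compare \cite{ARRV,LTY}.

\begin{prop}\label{prop:cauchy}
Let $q\in\partial D$ and $r\le r_1$, and let $m$ be the maximum of $|h|$ on $\partial D\cap\bar B(q,20r)$. Then
\[
M(q,r)\le C\,m^{\theta^2}M(q,20r)^{1-\theta^2}.
\]
\end{prop}

\begin{proof}
Normalize so that $M(q,20r)=1$; then $m\le1$. Let $B=B(q,20r)$, let $\Gamma$ be the fundamental solution of $\Delta$ in $\R^{n+1}$, and put
\[
P(z)=\int_{\partial D\cap B}\nabla\Gamma(z-y)\cdot\nu(y)\,h(y)\,d\sigma(y).
\]
For $\psi\in C_c^\infty(B)$, the divergence theorem and \eqref{eq:weak} give
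\[
\int_Dh\,\Delta\psi=\int_{\partial D}h\,\partial_\nu\psi\,d\sigma=-\int P\,\Delta\psi .
\]
By Weyl's lemma, $g=h\mathbf 1_D+P$ is harmonic in $B$.

Since $|\nabla\Gamma(z)|\le C|z|^{-n}$, the average of $|P|$ over $B$ is at most $Cm$. Hence $M_g(q,9r)\le C$ by the mean value property. The same bound on $\nabla\Gamma$ gives $|P|\le Cm$ on the balls $B_\pm=B(q\pm\frac r2\nu(q),r/100)\subset B(q,r)$, which are at distance at least $r/4$ from $\partial D$.

On the exterior ball $B_+$ we have $g=P$, so Corollary \ref{cor:three} gives $M_g(q,r)\le Cm^\theta$. On the interior ball $B_-$ we then have $|h|=|g-P|\le Cm^\theta$. Corollary \ref{cor:three}, now applied to $h$, gives $M(q,r)\le Cm^{\theta^2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:drop}]
The integrand is nonnegative, so we may assume that $h$ has a zero in $W=B(z,r/10)$. Let $q\in\partial D$ be a point nearest to $z$, and let $p$ be a point where $|h|$ attains its maximum over $\partial D\cap\bar B(q,r)$. Fix any $y\in\partial D\cap B(p,r/K)$. Then $|y-q|<2r$ and $|y-z|<4r$, so $B(y,5r)$ contains both $B(q,r)$ and $B(z,r)$. Write
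\[
F=N(y,Kr),\qquad M_0=M(y,5r).
\]
Until the last paragraph of the proof, the constants do not depend on $K$.

Since $h$ has a zero in $B(y,5r)$, the gradient bound in \eqref{eq:elliptic} gives $M_0\le CK^{-1}M(y,Kr/2)$. Comparing this with the upper bound in \eqref{eq:growth}, we get $\log K\le F\log K+C$. Thus $F\ge1/2$ if $K$ is large, and additive constants can be absorbed into $CF$.

In particular, \eqref{eq:growth} gives $M(y,45r)\le e^{CF}M_0$. Corollary \ref{cor:three}, with $5r$ in place of $r$, then yields
\begin{equation}\label{eq:lower}
M(w,r/20)\ge e^{-CF}M_0\qquad\text{for }w=z\text{ and for }w=q .
\end{equation}
The case $w=z$ and Proposition \ref{prop:DF} show that
\begin{equation}\label{eq:nodalF}
\Hm^n(Z_h\cap W)\le CFr^n .
\end{equation}
The case $w=q$ and Proposition \ref{prop:cauchy}, with $r/20$ in place of $r$, show that $|h(p)|\ge e^{-CF}M_0$. But $p\in B(y,r/K)$, so the lower bound in \eqref{eq:growth} gives
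\[
\frac12N(y,r/K)\log K\le\log\frac{M_0}{M(y,r/K)}+C\le\log\frac{M_0}{|h(p)|}+C\le CF .
\]

Now fix $K$ so large that this forces $N(y,r/K)\le F/2$. Then \eqref{eq:nodalF} implies
\[
\Hm^n(Z_h\cap W)\le Cr^n\big[N(y,Kr)-N(y,r/K)\big].
\]
This holds for every $y$ in $\partial D\cap B(p,r/K)$, a subset of $B(z,4r)$ with $\sigma$-measure at least $c(r/K)^n$. Averaging over this set proves the lemma.
\end{proof}

The second lemma is the usual bound at a fixed scale. Its proof is the chain of balls argument, as in \cite{LMNN,Faz}.

\begin{lemma}\label{lem:global}
For every $y\in\bar D$ we have $N(y,r_1)\le C\sqrt\lambda$.
\end{lemma}

\begin{proof}
A translation in $t$ multiplies $h$ by a constant, so it suffices to consider centers in $\bar\Omega\times\{0\}$. Normalize so that $\max_{\bar\Omega}|u|=1$. Then $M(y,r_0)\le e^{\sqrt\lambda}$ for all such centers. Put
\[
\ell(y)=\sqrt\lambda-\log M(y,r_1/100).
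\]
At a maximum point of $|u|$ we have $\ell\le\sqrt\lambda$, and Corollary \ref{cor:three} gives $\theta\ell(w)\le\ell(y)+C$ whenever $|w-y|\le r_1$. Since $\bar\Omega$ is compact and connected, any two of its points are joined by a chain of at most $C$ steps of length at most $r_1$. Hence $\ell\le C(\sqrt\lambda+1)$ everywhere. Finally, by \eqref{eq:growth} and $\lambda\ge c$,
\[
N(y,r_1)\le C\log\frac{M(y,2r_1)}{M(y,r_1/2)}+C\le C\ell(y)+C\le C\sqrt\lambda.\qedhere
\]
\end{proof}

\section{Proof of the Main Theorem}

We first sum Lemma \ref{lem:drop} over a neighborhood of the boundary.

\begin{theorem}\label{thm:layer}
Let $T$ be the set of $z\in\Omega\times[-1,1]$ with $\dist(z,\partial D)\le 2r_1/K$, and let $\Sigma=\partial\Omega\times[-2,2]$. Then
\[
\Hm^n(Z_h\cap T)\le C\int_\Sigma N(y,r_1)\,d\sigma(y).
\]
\end{theorem}

\begin{proof}
For $k\ge0$ let $s_k=2^{-k}r_1/K$ and $T_k=\{z\in T:\ s_k\le\dist(z,\partial D)\le2s_k\}$. Choose a maximal $(s_k/10)$-separated set $\{z_i\}$ in $T_k$. The balls $B(z_i,s_k/10)$ cover $T_k$. The balls $B(z_i,4s_k)$ lie in $\{|t|\le2\}$, and their overlap is bounded in terms of $n$. Since $K=2^j$, Lemma \ref{lem:drop} gives
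\[
\Hm^n(Z_h\cap T_k)\le C\int_\Sigma\big[N(y,2^{-k}r_1)-N(y,2^{-k-2j}r_1)\big]\,d\sigma(y).
\]
The sum of the integrands over $k\ge0$ telescopes, and is at most
\[
\sum_{k=0}^{2j-1}N(y,2^{-k}r_1)\le 2jN(y,r_1).\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Theorem \ref{thm:layer} and Lemma \ref{lem:global} give $\Hm^n(Z_h\cap T)\le C\sqrt\lambda$. The rest of $\Omega\times[-1,1]$ is covered by at most $C$ balls $B(z,s)$ with $s=r_1/(10K)$ and $\bar B(z,8s)\subset D$. For each of these balls, Proposition \ref{prop:DF}, \eqref{eq:growth} and Lemma \ref{lem:global} give
\[
\Hm^n(Z_h\cap B(z,s))\le C\big(1+N(z,16s)\big)\le C\sqrt\lambda .
\]
Slicing in the variable $t$ by the coarea inequality, we conclude that
\[
\Hm^{n-1}(Z_{u_\lambda})\le C\,\Hm^n\big(Z_{u_\lambda}\times[-1,1]\big)\le C\sqrt\lambda.\qedhere
\]
\end{proof}

\end{document}
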